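# A short replica proof of the scaling limit of the correlated pinning model beyond the $L^2$ regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Wang and Wei proved that the Wick-ordered partition function of the pinning model in a long-range correlated Gaussian environment converges in law to the $L^1$ solution of a fractional stochastic heat equation, when $\alpha+2H>2$ and $\alpha\le\frac12$. We give a short proof. We replace the average over all renewal paths by an average over $k$ independent ones. It then suffices to show that a random $k\times k$ covariance matrix converges, which follows from the stable limit theorem and one first-moment bound. The proof needs only a tail assumption on the renewal law, and it extends to non-Gaussian moving-average environments.

## 1. Introduction

### The model

Throughout, $\alpha\in(0,\frac12]$, $H\in(\frac12,1)$ and $\alpha+2H>2$. Put
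$$p=2-2H,\qquad \rho=\frac1{1-\alpha}.$$
The condition $\alpha+2H>2$ says that $p<\alpha$. Fix $t>0$ and $\hat\beta>0$. The symbol $\Rightarrow$ denotes convergence in law.

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be an integer-valued renewal process, with law $\mathbf P$. Let $(\omega_n)$ be an independent centred stationary Gaussian sequence, with law $\mathbb P$ and covariance $\gamma(n-m)=\mathbb E[\omega_n\omega_m]$. We assume that, at infinity,
$$\mathbf P(\tau_1>x)\sim\frac{L(x)}{\alpha x^{\alpha}},\qquad \gamma(n)\sim |n|^{-p},\tag{1}$$
with $L$ slowly varying. The hypotheses of [11] imply (1). In particular, [11] assumes $\mathbf P(\tau_1=n)=L(n)n^{-1-\alpha}$, which gives the tail in (1) by summation.

Set
$$a_N=\frac{N^\alpha}{L(N)},\qquad \beta_N=\hat\beta\,\frac{L(N)}{N^{\alpha+H-1}}=\hat\beta\,\frac{N^{p/2}}{a_N}.$$
The Hamiltonian, the weight of a path and the Wick-ordered partition function are
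$$Y_N=\beta_N\sum_{n\in\tau\cap[1,Nt]}\omega_n,\qquad W_N=e^{Y_N-\frac12\operatorname{Var}_{\mathbb P}Y_N},\qquad Z_N=\mathbf E\,W_N .$$
In the notation of [11], $Z_N=\widehat Z^{\beta_N}_{\lfloor Nt\rfloor}$.

### The limit

Let $\xi$ be the Gaussian noise on $[0,T]$, $T\ge t$, with covariance $|r-s|^{-p}$. Consider the equation
$$\partial_tu=-(-\Delta)^{\rho/2}u+\beta\,u\,\delta_0(x)\,\xi(t),\qquad u(0,\cdot)=1 .$$
Its $L^1$ Skorohod solution $u^{(\beta)}$ is constructed as follows ([7]; see also [11, §2.1]).

Let $\mathcal H$ be the completion of $C_c^\infty(0,T)$ for the inner product $\langle f,g\rangle=\iint f(r)g(s)|r-s|^{-p}\,dr\,ds$. Let $(e_l)_{l\ge1}$ be an orthonormal basis of $\mathcal H$ consisting of bounded continuous functions. The variables $\xi_l=\xi(e_l)$ are i.i.d. standard Gaussian, and the functions $\tilde e_l(s)=\int_0^Te_l(r)|r-s|^{-p}\,dr$ are continuous.

Let $g_\rho$ be the transition density of the symmetric $\rho$-stable process. Start this process at $0$, and let $\ell$ be its local time (occupation density) at $0$. With $\mathbf E$ again denoting the average over paths,
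$$u^{(\beta)}(t,0)=\lim_{n\to\infty}\mathbf E\exp\sum_{l\le n}\Big(\beta h_l\xi_l-\tfrac12\beta^2h_l^2\Big)\quad\text{a.s.},\qquad h_l=\int_0^t\tilde e_l(t-s)\,d\ell_s .\tag{2}$$
The argument $t-s$ appears because [7, 11] run the stable process backwards from $(t,0)$. The defining formula (2) is all that we use about $u$.

**Theorem.** *Assume (1), and let $\kappa=\alpha\sin(\pi\alpha)/(\pi g_\rho(1,0))$. Then $Z_N\Rightarrow u^{(\kappa\hat\beta)}(t,0)$ as $N\to\infty$.*

### Previous work

Li, Song, Wei and Zhang [6] proved convergence of $Z_N$ by chaos expansion when $\alpha>\frac12$, and when $\alpha=\frac12$ and $\hat\beta$ is small. They showed that the second moment is unbounded when $\alpha<\frac12$, and that $(Z_N)$ is uniformly integrable when $\alpha+2H>2$. In [7] they constructed $u$ and proved a Feynman–Kac formula for it, building on the $L^1$ theory of Quastel, Ramírez and Virág [9].

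Under the local assumption on $\tau_1$, the Theorem is due to Song, Wang and Wei [11, Theorem 1.1]. Theirs is the only earlier proof I know of. It conditions $Z_N$ on discretisations of $\xi_1,\dots,\xi_n$. The limit of the conditioned partition function is found by the method of moments, using Doney's local renewal theorem [5] and the moments of all orders of the local time. The conditioning is then removed uniformly in $N$. That step uses truncation estimates from [6], an $L^2$ comparison, and a separate argument for small $N$.

### What is new

The main contribution is the proof. It does not project or discretise the noise, and it uses neither the method of moments nor the local renewal theorem. No estimate from [6, 7, 9, 11] is needed. It also gives two extensions: the tail condition (1) replaces the local condition, and Gaussianity can be dropped for moving averages (Section 5). Under (1) alone the local renewal theorem can fail [4]. The case $\alpha+2H\le2$ is not treated here, nor in [11].

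The ideas behind the proof are classical. Lemma 1 is a version of the principle that convergence of exchangeable sequences forces convergence of their directing measures [1]. Describing a Gaussian disordered system by the overlaps of replicas is standard in spin glass theory [8].

### Classical facts used

Besides measure theory, martingale convergence and Skorokhod's representation theorem, we use three textbook results.

**(A) Stable limit theorem** [10]. Under (1), the processes $\sigma_N(x)=\tau_{\lfloor a_Nx\rfloor}/N$ converge in law, in the Skorokhod space $D[0,\infty)$, to the stable subordinator $\sigma$ with Laplace exponent $\Gamma(1-\alpha)\lambda^\alpha/\alpha$. For each $x>0$, the variable $\sigma(x)$ has a density and $\sigma$ is a.s. continuous at $x$.

**(B) Inverse local time** [2, Chapter V]. The local time $\ell$ is continuous. Its right-continuous inverse is a subordinator with Laplace exponent $1/\int_0^\infty e^{-\lambda s}g_\rho(s,0)\,ds$.

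**(C) Karamata's theorem** [3, §1.5]. If $F$ is locally bounded on $[0,\infty)$ and regularly varying with index $\theta>-1$, then $\int_0^MF\sim MF(M)/(\theta+1)$ as $M\to\infty$.

## 2. Finitely many replicas suffice

Write $\mathsf E$ for the expectation over both environment and paths. A superscript $i$ means that a quantity is evaluated on the $i$-th of a sequence of independent copies of the path, called replicas. All replicas share the same environment.

**Lemma 1.** *For each $N\in\mathbb N\cup\{\infty\}$, let $W_N\ge0$ be any measurable function of an environment and an independent path, with $\mathsf EW_N=1$. Let $Z_N=\mathbf EW_N$. Suppose that*
$$(W_N^1,\dots,W_N^k)\Rightarrow(W_\infty^1,\dots,W_\infty^k)\qquad\text{for every }k.\tag{3}$$
*Then $Z_N\Rightarrow Z_\infty$.*

*Proof.* Let $A_{N,k}=\frac1k\sum_{i\le k}W_N^i$. Given the environment, the $W_N^i$ are i.i.d. with mean $Z_N$. For $R>0$, split each weight as $W=(W\wedge R)+(W-R)^+$. Use the conditional variance for the first part and the triangle inequality for the second. For all $N\le\infty$, this gives
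$$\mathsf E|Z_N-A_{N,k}|\le \frac R{\sqrt k}+2\,\mathsf E(W_N-R)^+ .$$
Since all the weights have mean one, (3) implies
$$\mathsf E(W_N-R)^+=1-\mathsf E(W_N\wedge R)\longrightarrow\mathsf E(W_\infty-R)^+.$$
It also implies $A_{N,k}\Rightarrow A_{\infty,k}$. Hence, for bounded $1$-Lipschitz $\varphi$,
$$\limsup_{N\to\infty}|\mathsf E\varphi(Z_N)-\mathsf E\varphi(Z_\infty)|\le\frac{2R}{\sqrt k}+4\,\mathsf E(W_\infty-R)^+ .$$
Let $k\to\infty$ and then $R\to\infty$. ∎

## 3. The covariance matrix converges

Given the replicas $\tau^1,\dots,\tau^k$, we have $\operatorname{Cov}_{\mathbb P}(Y_N^i,Y_N^j)=\hat\beta^2Q_N^{ij}$, where
$$Q_N^{ij}=\frac{N^p}{a_N^2}\sum_{n\in\tau^i\cap[1,Nt]}\ \sum_{m\in\tau^j\cap[1,Nt]}\gamma(n-m).$$
The step function $\sigma_N$ takes each value $\tau_l/N$ on an interval of length $1/a_N$. Therefore $Q_N^{ij}=\iint_{(0,\infty)^2}f_N$, where
$$f_N(x,y)=N^p\,\gamma\big(N\sigma_N^i(x)-N\sigma_N^j(y)\big)\,\mathbf 1\{\sigma_N^i(x),\,\sigma_N^j(y)\in(0,t]\}.$$
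For independent copies $\sigma^1,\dots,\sigma^k$ of $\sigma$, define likewise $Q^{ij}=\iint_{(0,\infty)^2}f$, where
$$f(x,y)=|\sigma^i(x)-\sigma^j(y)|^{-p}\,\mathbf 1\{\sigma^i(x),\,\sigma^j(y)\in(0,t]\}.$$

**Lemma 2.** *All the $Q^{ij}$ are a.s. finite, and the paths can be coupled so that the $k\times k$ matrices $Q_N$ converge to $Q$ in probability.*

*Proof.* By (A) and Skorokhod's representation theorem, we may assume that $\sigma_N^i\to\sigma^i$ a.s. in $D[0,\infty)$ for all $i\le k$. In particular, $\sigma^i_N(x)\to\sigma^i(x)$ a.s. for each fixed $x$. Fix $i$ and $j$, possibly equal.

*Step 1: pointwise convergence.* For fixed positive $x\ne y$, the values $\sigma^i(x)$ and $\sigma^j(y)$ a.s. differ from each other and from $0$ and $t$. Since $\gamma(n)\sim|n|^{-p}$, it follows that $f_N\to f$ almost everywhere for $\mathbf P\otimes dx\,dy$.

*Step 2: a moment bound.* For $0\le q<\alpha$, let
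$$S_q(M)=\mathbf E\sum_{m\in\tau\cap[0,M]}(1+m)^{-q}.$$
If $\tau_l\le M$, then each of the first $l$ increments is at most $M$. Hence
$$S_0(M)\le\sum_{l\ge0}\mathbf P(\tau_1\le M)^l=\frac1{\mathbf P(\tau_1>M)}.$$
Integration by parts, (1) and (C) now give
$$S_q(Nt)=\frac{S_0(Nt)}{(1+Nt)^{q}}+q\int_0^{Nt}\frac{S_0(s)}{(1+s)^{q+1}}\,ds=O(a_NN^{-q}).\tag{4}$$

Next, for every $n\geq1$,
$$\mathbf E\Big[\mathbf 1\{n\in\tau^i\}\sum_{m\in\tau^j\cap[n,Nt]}(1+m-n)^{-q}\Big]\le\mathbf P(n\in\tau^i)\,S_q(Nt).\tag{5}$$
Indeed, let $n'$ be the first point of $\tau^j$ in $[n,\infty)$. Seen from $n'$, the rest of $\tau^j$ is a copy of $\tau$ independent of the event $\{n\in\tau^i\}$, whether or not $i=j$. Replacing $m-n$ by $m-n'\in[0,Nt]$ can only increase each term, which proves (5).

Now choose $q\in(p,\alpha)$. This is where we use $\alpha+2H>2$. By (1), $|\gamma(n)|^{q/p}\le C(1+|n|)^{-q}$. Sum (5) over $n\le Nt$, and treat the pairs with $m<n$ by exchanging $i$ and $j$. By (4),
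$$\mathbf E\iint|f_N|^{q/p}\le 2C\,\frac{N^q}{a_N^2}\,S_0(Nt)\,S_q(Nt)=O(1).$$

*Step 3: conclusion.* Fix $R>0$. As $q/p>1$, the $f_N$ are uniformly integrable for $\mathbf P\otimes dx\,dy$ restricted to $x,y\le R$. By Step 1, $f$ is integrable there and
$$\mathbf E\iint_{(0,R]^2}|f_N-f|\to0 .$$
Almost surely on the event $\{\sigma^i(R)>t,\ \sigma^j(R)>t\}$, the function $f$ vanishes outside $(0,R]^2$, and so does $f_N$ for all large $N$. So on this event $Q^{ij}$ is finite and $Q_N^{ij}\to Q^{ij}$ in probability. The probability of the event tends to $1$ as $R\to\infty$. ∎

## 4. Proof of the Theorem

We first check that the continuum model (2), with $\beta=\kappa\hat\beta$, has covariance matrix $\hat\beta^2Q$.

By scaling, $g_\rho(s,0)=g_\rho(1,0)s^{\alpha-1}$. By (B), the inverse of $\kappa\ell$ is therefore a subordinator with Laplace exponent
$$\frac{\lambda^\alpha}{\kappa\, g_\rho(1,0)\,\Gamma(\alpha)}=\frac{\Gamma(1-\alpha)}{\alpha}\,\lambda^\alpha .$$
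So we may take this inverse to be $\sigma$. Let $\nu$ be the finite measure on $[0,t]$ given by
$$\nu(\varphi)=\kappa\int_0^t\varphi(t-s)\,d\ell_s=\int_0^\infty\varphi(t-\sigma(x))\,\mathbf 1\{\sigma(x)\le t\}\,dx .$$
Then $\nu(\tilde e_l)=\kappa h_l$, and almost surely
$$Q^{ij}=\iint|r-s|^{-p}\,\nu^i(dr)\,\nu^j(ds)=\sum_l\nu^i(\tilde e_l)\,\nu^j(\tilde e_l).\tag{6}$$
The second equality is Parseval's identity in $\mathcal H$. It applies because the $Q^{ij}$ are finite; the routine verification is in the Appendix.

By (6), for almost every path the series $Y_\infty=\hat\beta\sum_l\nu(\tilde e_l)\xi_l$ converges $\mathbb P$-a.s. Given the replicas, $(Y_\infty^i)_{i\le k}$ is centred Gaussian with covariance $\hat\beta^2Q$. Put
$$W_\infty=e^{Y_\infty-\frac12\operatorname{Var}_{\mathbb P}Y_\infty},\qquad Z_\infty=\mathbf EW_\infty .$$
By Fubini's theorem, the $n$-th term of the sequence in (2) equals $\mathbb E[Z_\infty\mid\xi_1,\dots,\xi_n]$. Martingale convergence gives $u^{(\kappa\hat\beta)}(t,0)=Z_\infty$, which is the Feynman–Kac formula of [7].

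It remains to apply Lemma 1. All the weights have mean one. Write $Q_\infty=Q$, and let $G$ be a standard Gaussian vector in $\mathbb R^k$, independent of the paths. For every $N\le\infty$,
$$(W_N^i)_{i\le k}\ \overset{\rm law}=\ \Big(\exp\big\{\hat\beta\,(Q_N^{1/2}G)_i-\tfrac12\hat\beta^2Q_N^{ii}\big\}\Big)_{i\le k}.$$
The right side is a continuous function of $G$ and of the positive semidefinite matrix $Q_N$. So Lemma 2 gives (3), and Lemma 1 gives $Z_N\Rightarrow Z_\infty=u^{(\kappa\hat\beta)}(t,0)$. ∎

## 5. A by-product: non-Gaussian environments

It is conjectured in [11, §1.4] that Gaussianity can be removed. We used the Gaussianity of $\omega$ only in the last paragraph of the proof, and this leads to a partial answer.

**Proposition.** *Let $(\eta_l)_{l\in\mathbb Z}$ be i.i.d. with mean $0$ and variance $1$, and suppose that $\Lambda(z)=\log\mathbb Ee^{z\eta_0}$ is finite for all real $z$. Let $\omega_n=\sum_lc_{n-l}\eta_l$ with $\sum_lc_l^2<\infty$, and assume (1). Then*
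$$\mathbf E\big[e^{Y_N}/\mathbb Ee^{Y_N}\big]\Rightarrow u^{(\kappa\hat\beta)}(t,0).$$

*Proof.* We check (3) for the mean-one weights $W_N=e^{Y_N}/\mathbb Ee^{Y_N}$. Write
$$Y_N^i=\sum_lb_{N,l}^i\,\eta_l,\qquad b^i_{N,l}=\beta_N\sum_{n\in\tau^i\cap[1,Nt]}c_{n-l},$$
so that $\sum_lb^i_{N,l}b^j_{N,l}=\hat\beta^2Q_N^{ij}$. By the Cauchy–Schwarz inequality, (4) and $p<\alpha$,
$$\mathbf E\sup_l|b_{N,l}^i|^2\le\beta_N^2\,S_0(Nt)\sum_lc_l^2=O(N^p/a_N)\to0 .$$

Use the coupling of Lemma 2. Every subsequence has a further subsequence along which, almost surely, $Q_N\to Q$ and $\sup_{i,l}|b^i_{N,l}|\to0$. Fix paths for which this holds. Since $\Lambda(z)\sim z^2/2$ at $0$, for every $z\in\mathbb R^k$ we have
$$\log\mathbb E\exp\sum_iz_iY_N^i=\sum_l\Lambda\Big(\sum_iz_ib^i_{N,l}\Big)\longrightarrow\tfrac12\hat\beta^2\,z^{\mathsf T}Qz .$$
So, given the paths, $(Y_N^i)_{i\le k}$ converges in law to a centred Gaussian vector with covariance $\hat\beta^2Q$, and $\log\mathbb Ee^{Y_N^i}\to\frac12\hat\beta^2Q^{ii}$. Averaging over the paths gives (3) along the further subsequence, hence along the whole sequence. Lemma 1 applies. ∎

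## Appendix. Parseval's identity for measures

We verify the second equality in (6), a standard fact of potential theory. By polarisation, it suffices to prove the following for $\mu=\nu^i$, $\nu^j$ and $\nu^i+\nu^j$.

*Let $K(s)=|s|^{-p}$. If $\mu$ is a finite positive measure on $[0,T]$ and $I=\iint K(r-s)\,\mu(dr)\,\mu(ds)$ is finite, then $\sum_l\mu(\tilde e_l)^2=I$.*

*Proof.* As $I<\infty$, the measure $\mu$ has no atoms. Let $\phi$ be a smooth even probability density supported in $[-1,1]$, and let $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$. Put
$$\mu_\varepsilon=\phi_\varepsilon*\big(\mu|_{[2\varepsilon,T-2\varepsilon]}\big)\in C_c^\infty(0,T).$$
We have $K*\phi_\varepsilon\le CK$ uniformly in $\varepsilon$: the left side is at most $2^pK(s)$ for $|s|\ge2\varepsilon$, and it is $O(\varepsilon^{-p})$ everywhere. Hence $K*\phi_\varepsilon*\phi_\delta\le C^2K$, and dominated convergence gives $\langle\mu_\varepsilon,\mu_\delta\rangle\to I$ as $\varepsilon,\delta\to0$.

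So $\mu_\varepsilon$ converges in $\mathcal H$ to some $v$ with $\|v\|^2=I$. Since $\tilde e_l$ is continuous,
$$\langle v,e_l\rangle=\lim_{\varepsilon\to0}\int\tilde e_l(s)\,\mu_\varepsilon(s)\,ds=\mu(\tilde e_l).$$
Parseval's identity for $v$ finishes the proof. ∎

## References

1. D. Aldous, *Exchangeability and related topics*, École d'Été de Probabilités de Saint-Flour XIII, Lecture Notes in Math. 1117, Springer, 1985.
2. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
4. F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019).
5. R. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997).
6. Z. Li, J. Song, R. Wei and H. Zhang, On a pinning model in correlated Gaussian random environments, arXiv:2501.00445.
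7. Z. Li, J. Song, R. Wei and H. Zhang, On a fractional stochastic heat equation arising from the disordered pinning model, arXiv:2603.01823.
8. D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.
9. J. Quastel, A. Ramírez and B. Virág, KPZ fluctuations in the planar stochastic heat equation, arXiv:2210.13607.
10. A. V. Skorokhod, Limit theorems for stochastic processes with independent increments, *Theory Probab. Appl.* 2 (1957).
11. J. Song, M. Wang and R. Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.
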